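\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{bhk}{The Buys--van den Heuvel--Kang Theorem}
\newtheorem*{mainexplicit}{Theorem~\ref{thm:main}, explicit form}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\occ}{\overline{\alpha}}
\DeclareMathOperator{\Var}{Var}

\title[Independent sets in triangle-free graphs: the constant term]{Counting independent sets in triangle-free graphs: the constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex triangle-free graph of average degree $d$, and let $W$ be the Lambert function.
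Buys, van den Heuvel and Kang (2025) proved that $G$ has at least $\exp\bigl(\frac{W(d)^2+2W(d)-c-o(1)}{2d}n\bigr)$ independent sets as $d\to\infty$, with $c\approx2.43$, and that no negative $c$ is possible.

We prove this bound with the optimal constant $c=0$.
The argument applies to the independence polynomial at every fugacity, and it returns Shearer's bound on the independence number in the limit.
By a second argument, we confirm the conjecture of Buys, van den Heuvel and Kang on the occupancy fraction of $G$, in its precise form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
For a finite simple graph $G=(V,E)$, let $\mathcal{I}(G)$ be the family of its independent sets, the empty set among them.
Put $i(G)=|\mathcal{I}(G)|$, and let $\alpha(G)$ be the largest size of an independent set.
The open and closed neighbourhoods of a vertex $v$ are $N(v)$ and $N[v]$.
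Logarithms are natural, and for $x\ge0$ the \emph{Lambert function} $W(x)$ is the non-negative solution of $we^w=x$.
It satisfies $xW'(x)=W(x)/(1+W(x))$, and $W(x)=\log x-\log\log x+o(1)$ as $x\to\infty$.

This paper is about the following question.
\begin{quote}
\emph{By how much can a triangle-free graph undercut the number of independent sets of a random graph with the same average degree?}
\end{quote}
To measure this, let $\F_1(d)$ be the infimum of $\log(i(G))/|V|$ over all triangle-free graphs $G=(V,E)$ with $V\ne\varnothing$ and average degree at most $d$.

The corresponding question for $\alpha(G)$ is a well-known open problem.
Refining work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80}, Shearer~\cite{She83} showed that a triangle-free graph of average degree $d$ has
\begin{equation}\label{eq:shearer}
\alpha(G)\ge\frac{d\log d-d+1}{(d-1)^2}\,|V|,
\end{equation}
which is asymptotically half of what a random graph has.
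More is known about $i(G)$.
Cooper and Mubayi~\cite{CoMu14} proved that $\F_1(d)=\Omega((\log d)^2/d)$, and Cooper, Dutta and Mubayi~\cite{CDM14} obtained the leading constant $1/4$.
Davies, Jenssen, Perkins and Roberts~\cite{DJPR18} reached the optimal leading constant $1/2$ for graphs of maximum degree $d$.
The sharpest earlier result that we know of is the following.

\begin{bhk}[\cite{BHK25}]\mbox{}\\*
For $d>0$,
\[\frac{W(d)^2+2W(d)-W(2)^2-2W(2)}{2(d-2)}\le\F_1(d)\le\frac{W(d)^2+2W(d)}{2d}.\]
\end{bhk}

\noindent
Here and below, quotients by $d-2$ are extended continuously to $d=2$.
The upper bound comes from the binomial random graph.
The theorem places $2d\,\F_1(d)$ in an interval whose length tends to $W(2)^2+2W(2)\approx2.43$.
Our main result is that the truth lies at the top of this interval.

\begin{theorem}\label{thm:main}\mbox{}\\*
As $d\to\infty$, we have $\F_1(d)=\dfrac{W(d)^2+2W(d)-o(1)}{2d}$.
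\end{theorem}

\noindent
The proof gives an error term that is valid at every degree.

\begin{mainexplicit}\mbox{}\\*
For $d>0$,
\[\frac{W(d)^2+2W(d)-6/W(d)}{2d}\le\F_1(d)\le\frac{W(d)^2+2W(d)}{2d}.\]
\end{mainexplicit}

\noindent
This lower bound is a simplification of a stronger one (Theorem~\ref{thm:exact}), which exceeds that of~\cite{BHK25} for every $d>1$ (Proposition~\ref{prop:better}).

Like~\cite{BHK25}, we build on Shearer's induction.
The induction in~\cite{BHK25} decides whether a random vertex belongs to the independent set.
It leads to a differential inequality in the average degree, and the constant $W(2)^2+2W(2)$ is forced by the behaviour of the chosen solution at degree $2$.
We instead differentiate the independence polynomial, so that the random vertex is always placed in the set and the fugacity varies along with the degree.
For large $d$, the resulting bound is determined by large degrees only.

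\subsection*{The hard-core model}\mbox{}\\
The \emph{independence polynomial} of $G$ is $Z_G(\lambda)=\sum_{I\in\mathcal{I}(G)}\lambda^{|I|}$.
The \emph{hard-core model at fugacity $\lambda>0$} gives each $I\in\mathcal{I}(G)$ probability $\lambda^{|I|}/Z_G(\lambda)$.
Define $\F_\lambda(d)$ in the same way as $\F_1(d)$, with $Z_G(\lambda)$ replacing $i(G)=Z_G(1)$, and write
\[\Phi_\lambda(d)=\frac{W(\lambda d)^2+2W(\lambda d)}{2d}=\int_0^\lambda\frac{W(td)}{td}\,dt.\]
For $\lambda\le2$, it is shown in~\cite[Thm.~5]{BHK25} that
\begin{equation}\label{eq:bhk}
\F_\lambda(d)\ge\frac{d\,\Phi_\lambda(d)-2\,\Phi_\lambda(2)}{d-2}.
\end{equation}
Davies~\cite{Dav26} has since extended~\eqref{eq:bhk} to graphs with sparse neighbourhoods, with the same bound in the triangle-free case.
He also proved a degree-sequence bound which gives $\F_\lambda(d)\ge\Phi_{\log(1+\lambda)}(d)$ for all $\lambda>0$.
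For fixed $\lambda$, these two lower bounds fall short of $\Phi_\lambda(d)$ by $\Theta(1/d)$ and $\Theta((\log d)/d)$, respectively.
We reduce the shortfall to $O(1/(d\log d))$.

\begin{theorem}\label{thm:lambda}\mbox{}\\*
For all $\lambda>0$ and $d>0$, we have $\F_\lambda(d)\ge\Phi_\lambda(d)-\dfrac{3\lambda}{d\,W(\lambda d)}$.
\end{theorem}

The \emph{occupancy fraction} $\occ_G(\lambda)=\lambda Z_G'(\lambda)/(|V|Z_G(\lambda))$ is the expected proportion of vertices that lie in the random independent set.
Buys, van den Heuvel and Kang~\cite[Conj.~12]{BHK25} conjectured that $\occ_G(1)\ge(1+o(1))(\log d)/d$ for triangle-free $G$ of average degree $d$.
More precisely, they conjectured the inequality in part~(i) below.
Part~(ii) goes further for large $d$.

\begin{theorem}\label{thm:occ}\mbox{}\\*
Let $G$ be a triangle-free graph with at least one vertex and average degree at most $d$.
\begin{enumerate}[\upshape(i)]
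\item For $\lambda\in(0,1]$, we have $\occ_G(\lambda)\ge\dfrac{W(\lambda d)-W(2\lambda)}{d-2}$.
\item For each fixed $\lambda>0$, uniformly in $G$ as $d\to\infty$,
\[\occ_G(\lambda)\ge\frac{W(\lambda d)-\gamma(\lambda)-o(1)}{d},\qquad\text{where }\gamma(\lambda)=\Bigl(1+\frac1\lambda\Bigr)\log(1+\lambda)-1.\]
\end{enumerate}
\end{theorem}

\noindent
Note that $\gamma(1)\approx0.386$, whereas $W(2)\approx0.853$.
For graphs of maximum degree $d$, \cite[Thm.~3]{DJPR18} gives $\occ_G(\lambda)\ge\frac{\lambda}{1+\lambda}\frac{W(d\log(1+\lambda))}{d\log(1+\lambda)}$.
Combined with monotonicity in $\lambda$, this yields $d\,\occ_G(1)\ge\log d-2\log\log d-O(1)$.
So Theorem~\ref{thm:occ} improves the second-order term even for regular graphs.
Davies, Sandhu, Seo and Tan~\cite{DSST26} have a degree-sequence version of the bound from~\cite{DJPR18}, for fugacities below a constant divided by the maximum degree.

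\section{Proof}\label{sec:proof}

\noindent
The proof of Theorem~\ref{thm:lambda} has two steps.
Lemma~\ref{lem:induction} turns solutions of a differential inequality into lower bounds on $\log Z_G$, and Lemma~\ref{lem:solution} supplies a solution.
The bounds are linear in the numbers of vertices and edges, which spares us from checking convexity in the degree.

The averaging in the first step is Shearer's~\cite{She83}.
Deleting a closed neighbourhood while continuously changing vertex weights is also a feature of the inductions of Martinsson and Steiner~\cite{MaSt25} and Davies~\cite{Dav26}.

\begin{lemma}\label{lem:induction}\mbox{}\\*
Let $a,b:[0,\lambda]\to\mathbb{R}$ be continuously differentiable, with $a(0)=b(0)=0$ and $b\ge0$.
Suppose that
\begin{equation}\label{eq:ineq}
a'(t)-\tfrac12z\,b'(t)\le\exp\bigl(b(t)z^2-a(t)(z+1)\bigr)\qquad\text{for all $t\in[0,\lambda]$ and $z\ge0$.}
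\end{equation}
Then every triangle-free graph $G$ with $n$ vertices and $m$ edges satisfies $\log Z_G(t)\ge a(t)n-b(t)m$ for all $t\in[0,\lambda]$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=0$, both sides vanish.
Let $n\ge1$ and put $z=2m/n$.
Counting independent sets with one marked vertex gives
\[Z_G'(t)=\sum_{v\in V}Z_{G-N[v]}(t).\]
As $N(v)$ is independent, deleting $N[v]$ removes exactly $s_v=\sum_{u\in N(v)}\deg(u)$ edges.
The mean of $s_v$ over $v\in V$ is $\frac1n\sum_u\deg(u)^2\ge z^2$.
We apply in turn the induction hypothesis, Jensen's inequality together with $b\ge0$, and~\eqref{eq:ineq}:
\[Z_G'\ge e^{an-bm}\sum_{v\in V}e^{bs_v-a(\deg(v)+1)}\ge e^{an-bm}\,n\,e^{bz^2-a(z+1)}\ge e^{an-bm}(a'n-b'm).\]
The last expression is the derivative of $e^{an-bm}$.
Both $Z_G$ and $e^{an-bm}$ equal $1$ at $t=0$, so integration completes the induction.
\end{proof}

To see where a solution should come from, imagine deleting closed neighbourhoods from a large triangle-free graph that stays regular throughout.
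At degree $x$, a deletion costs $x+1$ vertices and $x^2$ edges, and so the number of vertices stays proportional to
\[h(x)=\frac{(x-1)^2}{x},\qquad\text{for which}\quad\frac{h'(x)}{h(x)}=\frac{x+1}{x(x-1)}.\]
We will make~\eqref{eq:ineq} tight along this trajectory. The picture is only motivation and is not used in the proof.

Fix $d>1$. For $t\ge0$, define $\delta_t\in(1,d]$ by
\begin{equation}\label{eq:delta}
\frac1{h(\delta_t)}\int_{\delta_t}^d\frac{h(x)}{x(x-1)}\,dx=t.
\end{equation}
As a function of $\delta_t\in(1,d]$, the left-hand side has negative derivative and decreases from $\infty$ to $0$.
So $\delta_t$ is well defined and smooth, with $\delta_0=d$ and $\delta_t\to1$ as $t\to\infty$.
Differentiating~\eqref{eq:delta} gives
\begin{equation}\label{eq:deltaprime}
\delta_t'=-\frac{\delta_t(\delta_t-1)}{1+t+t\delta_t}.
\end{equation}
Our lower bound is the quantity
\[S_\lambda(d)=\int_0^\lambda\frac{h(\delta_t)}{h(d)}\,dt.\]

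\begin{lemma}\label{lem:solution}\mbox{}\\*
For $d>1$ and $\lambda>0$, there are functions $a,b$ that satisfy the hypotheses of Lemma~\ref{lem:induction} and have $a(\lambda)-\frac12d\,b(\lambda)=S_\lambda(d)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_\lambda$. By~\eqref{eq:delta},
\[t(x)=\frac1{h(\delta)}\int_\delta^x\frac{h(\xi)}{\xi(\xi-1)}\,d\xi\]
is a smooth bijection $[\delta,d]\to[0,\lambda]$ with positive derivative.
So we may specify $a$ and $b$ as functions of $x$.
A dot denotes differentiation in $x$, and a prime on $a$ or $b$ differentiation in $t$.
Let $a,b$ be the solution on $[\delta,d]$ of the linear system
\[\dot a=\frac{1+xc}{x(x-1)},\qquad\dot b=\frac{2c}{x(x-1)},\qquad\text{where }c=a-2xb,\]
with $a=b=0$ at $x=\delta$.

Put $\ell=(x+1)a-x^2b$ and $f=a-\frac12xb$. Then
\[\dot\ell=c+\frac{(x+1)(1+xc)-2x^2c}{x(x-1)}=\frac{x+1}{x(x-1)},\]
and hence $\ell=\log(h(x)/h(\delta))\ge0$.
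Next, $\dot f=\frac1{x(x-1)}-\frac12b$, and so
\begin{equation}\label{eq:hf}
\frac{d}{dx}(hf)=\frac{h}{x(x-1)}\Bigl(1+(x+1)f-\tfrac12x(x-1)b\Bigr)=\frac{h}{x(x-1)}(1+\ell).
\end{equation}
In particular $f\ge0$.
Since $2c=2f-3xb$, the $x$-derivative of $(x-1)^3b$ is $2(x-1)^2f/x\ge0$. Therefore $b\ge0$.

We now check~\eqref{eq:ineq}.
From $\dot t=e^\ell/(x(x-1))$ we get $a'=e^{-\ell}(1+xc)$ and $b'=2e^{-\ell}c$.
Thus, for every $z$,
\[a'-\tfrac12zb'=e^{-\ell}\bigl(1-c(z-x)\bigr)\le\exp\bigl(-\ell-c(z-x)+b(z-x)^2\bigr)=\exp\bigl(bz^2-a(z+1)\bigr).\]

It remains to evaluate $f$ at $x=d$, that is, at $t=\lambda$.
By~\eqref{eq:hf}, this value is $\Psi(\delta_\lambda)/h(d)$, where
\[\Psi(y)=\int_y^d\frac{h(x)}{x(x-1)}\Bigl(1+\log\frac{h(x)}{h(y)}\Bigr)dx.\]
By~\eqref{eq:delta}, we have $\Psi'(\delta_t)=-h(\delta_t)\frac{1+t+t\delta_t}{\delta_t(\delta_t-1)}$.
So~\eqref{eq:deltaprime} gives $\frac{d}{dt}\Psi(\delta_t)=h(\delta_t)$.
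As $\Psi(\delta_0)=0$, we conclude that $\Psi(\delta_\lambda)=h(d)S_\lambda(d)$.
\end{proof}

\noindent
If $m\le dn/2$, then $a(\lambda)n-b(\lambda)m\ge S_\lambda(d)n$, because $b(\lambda)\ge0$. This proves the following.

\begin{theorem}\label{thm:exact}\mbox{}\\*
For all $\lambda>0$ and $d>1$, we have $\F_\lambda(d)\ge S_\lambda(d)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
The error term $3\lambda/(dW(\lambda d))$ equals $3e^{W(\lambda d)}/d^2$.
For $d\le1$ this exceeds $\Phi_\lambda(d)$ and there is nothing to prove, so let $d>1$.

Put $q(t)=h(\delta_t)/h(d)$ and $p(t)=tq(t)$. By~\eqref{eq:deltaprime},
\begin{equation}\label{eq:pq}
q'=-\frac{(1+\delta_t)q}{1+t+t\delta_t},\qquad p'=\frac{q}{1+t+t\delta_t}>0.
\end{equation}
Since $h(x)=x-2+1/x$, we have $1+\delta_t\le h(\delta_t)+3\le qd+3$.
Hence $q'\ge-(qd+3)p'$, which says that $(qd+3)e^{pd}$ is non-decreasing in $t$.
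Its value at $t=0$ is $d+3$.
For $t>0$, writing $v=pd$ and $w=W(td)$, we obtain $(v+3t)e^v\ge td=we^w$. Therefore
\[w-v\le\log\frac{v+3t}{w}\le\frac{3t-(w-v)}{w},\]
and so $w-v\le3t/(1+w)$. Dividing by $td$ gives
\[q(t)\ge\frac{W(td)}{td}-\frac{3}{d\,(1+W(td))}.\]
The derivative of $e^{W(x)}$ is $1/(1+W(x))$.
So integration over $[0,\lambda]$ gives $S_\lambda(d)\ge\Phi_\lambda(d)-3(e^{W(\lambda d)}-1)/d^2$, and Theorem~\ref{thm:exact} finishes the proof.
\end{proof}

\noindent
The case $\lambda=1$, together with the upper bound of~\cite{BHK25}, gives both forms of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:shearer}
Theorem~\ref{thm:exact} contains Shearer's bound. By~\eqref{eq:delta}, as $t\to\infty$,
\[p(t)\to\frac1{h(d)}\int_1^d\frac{x-1}{x^2}\,dx=\frac{d\log d-d+1}{(d-1)^2}.\]
So $S_\lambda(d)/\log\lambda$ has the same limit as $\lambda\to\infty$, while $\log Z_G(\lambda)/\log\lambda\to\alpha(G)$.
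This gives~\eqref{eq:shearer} for $d>1$.
\end{remark}

\section{Occupancy fraction}\label{sec:occ}

\noindent
The proof of Theorem~\ref{thm:occ} rests on a differential inequality in the fugacity that does not involve the degrees.
The average degree enters through the initial condition alone.

Call a continuously differentiable function $R:[0,\infty)\to\mathbb{R}$ \emph{$d$-admissible} if $R(0)=1$, $R'(0)\le d+1$, and for every $t>0$ there is some $y\ge0$ such that
\begin{equation}\label{eq:adm}
R(t)-tR'(t)\ge\frac{R(t)}{1+t+ty}\qquad\text{and}\qquad R(t)\ge t+\max\bigl\{(1+t)^y,\,1+ty\bigr\}.
\end{equation}
In the next lemma, the first inequality is a lower bound on the variance of the size of the random independent set.
With the maximum degree in place of $y$, it was proved by Zhang and Xu~\cite{ZhXu26}.
The second comes from conditioning outside a closed neighbourhood, as in the local occupancy method of~\cite{DJPR18}.

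\begin{lemma}\label{lem:variance}\mbox{}\\*
If $G$ is triangle-free with $n\ge1$ vertices and average degree at most $d$, then $R=nZ_G/Z_G'$ is $d$-admissible.
\end{lemma}

\begin{proof}
Let $G$ have $m$ edges.
From $Z_G'(0)=n$ and $Z_G''(0)=n(n-1)-2m$ we get $R(0)=1$ and $R'(0)=1+2m/n\le d+1$.

Draw $I$ from the hard-core model at fugacity $t>0$.
Let $U=\{v:N[v]\cap I=\varnothing\}$ be the set of vertices that can be added to $I$, and put
\[Y_v=|N(v)\cap U|,\qquad y=\frac{\E\sum_{v\in U}Y_v}{\E|U|},\qquad D=|I|-t|U|.\]
For any $g:\mathcal{I}(G)\to\mathbb{R}$, marking a vertex gives $\E[|I|g(I)]=t\,\E\sum_{v\in U}g(I\cup\{v\})$.
Hence we have the standard summation by parts formula
\[\E[Dg(I)]=t\,\E\sum_{v\in U}\bigl(g(I\cup\{v\})-g(I)\bigr).\]
Adding $v\in U$ to $I$ increases $D$ by $1+t+tY_v$.
The choices $g=1$, $g=|I|$ and $g=D$ therefore give
\[\E D=0,\qquad\E[D|I|]=t\,\E|U|=\E|I|,\qquad\E[D^2]=(1+t+ty)\,\E|I|.\]
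By the Cauchy--Schwarz inequality, $\Var|I|\ge\E|I|/(1+t+ty)$.
Since $\E|I|=nt/R$ and $\Var|I|=t\frac{d}{dt}\E|I|=nt(R-tR')/R^2$, this is the first inequality in~\eqref{eq:adm}.

Now fix $v$. The sets $I$ for which $v\in U$ are the independent sets of $G-N[v]$.
As $G$ is triangle-free, such a set extends into $N[v]$ either by $\{v\}$ or by an arbitrary subset of $N(v)\cap U$.
Every independent set of $G$ arises exactly once in this way, so
\[\E\bigl[\mathbf{1}_{v\in U}\bigl(t+(1+t)^{Y_v}\bigr)\bigr]=1.\]
Summing over $v$ and dividing by $\E|U|=n/R$, we find
\[R=t+\frac{\E\sum_{v\in U}(1+t)^{Y_v}}{\E|U|}.\]
The quotient is at least $(1+t)^y$ by Jensen's inequality.
It is at least $1+ty$ by Bernoulli's inequality, since each $Y_v$ is a non-negative integer.
\end{proof}

As $\occ_G(\lambda)=\lambda/R(\lambda)$, the two parts of Theorem~\ref{thm:occ} follow from the next two lemmas.
In both we write $\kappa=t/\log(1+t)$, so that $1\le\kappa\le1+t/2$.
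The second inequality in~\eqref{eq:adm} then gives
\begin{equation}\label{eq:ybound}
1+t+ty\le\min\{R,\;1+t+\kappa\log(R-t)\}.
\end{equation}

\begin{lemma}\label{lem:compare}\mbox{}\\*
If $d\ge0$ and $R$ is $d$-admissible, then $\dfrac{t}{R(t)}>\dfrac{W(td)-W(2t)}{d-2}$ for all $t\in(0,1]$.
\end{lemma}

\begin{proof}
For $r\ge1+t$, let
\[\Gamma_t(r)=\max\Bigl\{1,\;\frac{r}{1+t+\kappa\log(r-t)}\Bigr\}.\]
By~\eqref{eq:adm} and~\eqref{eq:ybound}, we have $R-tR'\ge\Gamma_t(R)$.
The denominator above is positive and concave in $r$.
So for each $C\ge1$, the set $\{r:\Gamma_t(r)\le C\}$ is an interval containing $1+t$.
It follows that $\Gamma_t$ is non-decreasing.

\smallskip
\emph{A comparison function.}
Put $A=W(td)$, $B=W(2t)$, and
\[P=(1+A)(1+B),\qquad M=Ae^B,\qquad X=A\int_0^1e^{uA+(1-u)B}\,du.\]
For $d\ne2$, the function $R_*=e^B+X$ satisfies
\[R_*=\frac{Ae^A-Be^B}{A-B}=\frac{t(d-2)}{A-B}.\]
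Thus the lemma asserts that $R<R_*$.
From $t(A-B)'=(A-B)/P$ we get $R_*-tR_*'=R_*/P$.
Both statements extend to $d=2$ by continuity.

For $t\in(0,1]$ we have $(1+t)\log(1+t)<2t=Be^B$, and so $1+t<e^B$.
It is therefore enough to prove $R\le\widetilde R$, where $\widetilde R=1+t+X$.
Using $e^B-t(e^B)'=e^B/(1+B)$, we compute $\widetilde R-t\widetilde R'=1+(X-M)/P$.
We claim that
\begin{equation}\label{eq:claim}
1+\frac{X-M}{P}\le\Gamma_t(\widetilde R)\qquad\text{for }t\in(0,1].
\end{equation}
Given this, let $g=(R-\widetilde R)/t$.
Then $g(t)\to R'(0)-d-1\le0$ as $t\to0$, and
\[-t^2g'=(R-tR')-(\widetilde R-t\widetilde R')\ge\Gamma_t(R)-\Gamma_t(\widetilde R).\]
So $g'\le0$ wherever $g>0$, which forces $g\le0$ on $(0,1]$, as required.

\smallskip
\emph{Proof of~\eqref{eq:claim}.}
If $A\le B$, then $X\le M$ and the claim is clear. So let $s=A-B>0$.
Put $K=\kappa\log(1+X)$ and $Q=1+t+K-P$.
Since $\Gamma_t(\widetilde R)\ge1+(X-K)/(P+Q)$, it suffices to show that
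\begin{equation}\label{eq:goal}
(X-M)Q\le(M-K)P.
\end{equation}
We have $B\le W(2)<0.86$, and $e^B\le1+1.6B$ on $[0,0.86]$ by convexity. Hence
\[t=\tfrac12Be^B\le\tfrac12B+0.8B^2\le1.2B\qquad\text{and}\qquad\kappa\le1+0.6B.\]

For the right-hand side of~\eqref{eq:goal}, we use $e^{(1-u)B}-1\le(1-u)Be^{(1-u)A}$ to get
\[1+X=e^A+\int_0^1Ae^{uA}\bigl(e^{(1-u)B}-1\bigr)du\le e^A\bigl(1+\tfrac12AB\bigr).\]
Thus $\log(1+X)\le A(1+B/2)$, and
\[\frac KM\le\Bigl(1+\frac t2\Bigr)\Bigl(1+\frac B2\Bigr)e^{-B}=\Bigl(e^{-B}+\frac B4\Bigr)\Bigl(1+\frac B2\Bigr)\le1-\frac{B}{10}.\]
The last step holds because the product is convex in $B$, equals $1$ at $B=0$, and is less than $0.913$ at $B=0.86$.
As $P\ge(1+B)^2\ge4B$, we obtain $(M-K)P\ge0.4MB^2$.

For the left-hand side, we use $(e^A-e^B)/s\le(e^A+e^B)/2$ and $1+t<e^B$ to get
\[1+X=1+e^A-e^B+B\,\frac{e^A-e^B}{s}\le e^A\Bigl(1+\frac B2\Bigr)+1+t-e^B\le e^{A+B/2}.\]
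Consequently
\[Q\le t+(1+0.6B)\bigl(A+\tfrac12B\bigr)-A-B-AB\le1.1B^2-0.4AB=B(0.7B-0.4s).\]
If $Q\le0$, then~\eqref{eq:goal} holds because $X\ge M$.
Otherwise $s<1.75B<1.51$.
The increasing function $(e^s-1-s)/s^2$ is less than $1$ in this range, so $X-M=M(e^s-1-s)/s\le Ms$. Then
\[(X-M)Q\le MB\,s(0.7B-0.4s)\le0.31MB^3<0.4MB^2.\]
This proves~\eqref{eq:goal}, and with it the lemma.
\end{proof}

\begin{lemma}\label{lem:asymptotic}\mbox{}\\*
Fix $\lambda>0$. Uniformly over $d$-admissible $R$, we have $\dfrac{\lambda}{R(\lambda)}\ge\dfrac{W(\lambda d)-\gamma(\lambda)-o(1)}{d}$ as $d\to\infty$.
\end{lemma}

\begin{proof}
For $t>0$, put $L=\log R>0$ and $H=LR/t$.
Then $L=W(tH)$ and $t/R=W(tH)/H$.
Moreover, $H\to R'(0)\le d+1$ as $t\to0$.

Let $\sigma=t+ty$. The first inequality in~\eqref{eq:adm} reads $tL'\le\sigma/(1+\sigma)$, so
\[\frac{tH'}{H}=\Bigl(1+\frac1L\Bigr)tL'-1\le\frac{\sigma-L}{L(1+\sigma)}.\]
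The right-hand side increases with $\sigma$.
By~\eqref{eq:ybound} and $\kappa\ge1$,
\[\sigma\le t+\kappa(L-te^{-L})\le\kappa L+t(1-e^{-L}).\]
Using also $1-e^{-L}\le2L/(1+L)$, we deduce that
\[\frac{H'}{H}\le\frac{\kappa-1}{t(1+\kappa L)}+\frac{2}{(1+L)^2}.\]
Wherever $H>d+1$ we have $L\ge W(td)$. Hence $H(\lambda)\le(d+1)e^J$, where
\[J=\int_0^\lambda\Bigl(\frac{\kappa-1}{t(1+\kappa W(td))}+\frac2{(1+W(td))^2}\Bigr)dt.\]
The integrand lies in $[0,5/2]$, and $W(td)=(1+o(1))\log d$ uniformly for $(\log d)^{-2}\le t\le\lambda$. Therefore
\[J\log d\to\int_0^\lambda\frac{\kappa-1}{t\kappa}\,dt=\int_0^\lambda\frac{t-\log(1+t)}{t^2}\,dt=\gamma(\lambda).\]
Finally, $W(\lambda x)/x$ is decreasing and $W(\lambda x)$ is increasing in $x$, so
\[\frac{\lambda}{R(\lambda)}\ge\frac{W(\lambda d)}{(d+1)e^{J}}=\frac{W(\lambda d)-\gamma(\lambda)-o(1)}{d}.\qedhere\]
\end{proof}

\section{Sharpness}\label{sec:sharpness}

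\noindent
We first show that the improvement on~\eqref{eq:bhk} is not confined to large degrees.

\begin{proposition}\label{prop:better}\mbox{}\\*
For all $d>1$ and $\lambda\in(0,1]$, we have $S_\lambda(d)>\dfrac{d\,\Phi_\lambda(d)-2\,\Phi_\lambda(2)}{d-2}$.
\end{proposition}

\begin{proof}
We show that $R(t)=h(d)/h(\delta_t)$ is $d$-admissible, with $y=\delta_t$.
The result then follows by dividing the inequality of Lemma~\ref{lem:compare} by $t$ and integrating over $[0,\lambda]$.

Clearly $R(0)=1$. By~\eqref{eq:pq}, we have $R'/R=(1+y)/(1+t+ty)$.
So $R'(0)=d+1$, and the first inequality in~\eqref{eq:adm} holds with equality.
Since $y>1$, we have $(1+t)^y\ge1+ty$, and it remains to prove that $R\ge T$, where $T(t)=t+(1+t)^{\delta_t}$.
Writing $\mu=\log(1+t)$ and using~\eqref{eq:deltaprime}, we find
\begin{align*}
(1+y)T-(1+t+ty)T'&=e^{\mu y}\bigl(1-e^{-\mu y}-(1-e^{-\mu})y^2+\mu y(y-1)\bigr)\\
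&=e^{\mu y}\,y\int_0^\mu\bigl(e^{-uy}-1+y(1-e^{-u})\bigr)du.
\end{align*}
The integrand is non-negative by Bernoulli's inequality.
Thus $T'/T\le R'/R$, and $T(0)=R(0)$ gives $T\le R$.
\end{proof}

\noindent
For example, the lower bound on $\F_1(3)$ rises from about $0.385$ to $S_1(3)\approx0.429$.
The Petersen graph has $76$ independent sets, so $\F_1(3)<0.434$.

For large $d$, the random graph calculation in~\cite[Prop.~9]{BHK25} gives
\begin{equation}\label{eq:upper}
\F_\lambda(d)\le\Phi_\lambda(d)\qquad\text{whenever }\log\lambda<d.
\end{equation}
Together with Theorem~\ref{thm:lambda}, this shows that $\F_\lambda(d)=\Phi_\lambda(d)-o(1/d)$ for every fixed $\lambda>0$, and also when $1\le\lambda=o(\log d)$.

\begin{remark}\label{rem:occsharp}
Theorem~\ref{thm:occ}(ii) is sharp up to the value of $\gamma(\lambda)$, which cannot be replaced by a negative number.
Fix $\lambda$, let $d$ be large, and put $\varepsilon=(\log d)^{-1/2}$.
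By~\eqref{eq:upper}, some triangle-free graph $G$ of average degree at most $d$ has $\log(Z_G(\lambda e^\varepsilon))/|V|\le\Phi_{\lambda e^\varepsilon}(d)+d^{-2}$.
Since $\log Z_G(e^\theta)$ is convex in $\theta$, Theorem~\ref{thm:lambda} gives
\[\varepsilon\,\occ_G(\lambda)\le\Phi_{\lambda e^\varepsilon}(d)-\Phi_\lambda(d)+O(\varepsilon^2/d)\le\frac{\varepsilon\,W(\lambda e^\varepsilon d)+O(\varepsilon^2)}{d}.\]
As $W(xe^\varepsilon)\le W(x)+\varepsilon$, it follows that $\occ_G(\lambda)\le(W(\lambda d)+o(1))/d$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

\noindent
At each fixed fugacity, no triangle-free graph has $\log(Z_G(\lambda))/|V|$ more than $O(1/(d\log d))$ below the random graph bound $\Phi_\lambda(d)$.
We have not determined the order of the remaining gap.
Nor do we improve~\eqref{eq:shearer}, which Theorem~\ref{thm:exact} reproduces exactly in the limit.

Our induction treats all vertices alike, and so it gains nothing from the fluctuations in degree that the deletions create.
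We expect that this accounts for the error term in Theorem~\ref{thm:lambda}, and that the true gap is much smaller.

\begin{conjecture}\mbox{}\\*
For each fixed $\lambda>0$, we have $\F_\lambda(d)\ge\Phi_\lambda(d)-d^{-2+o(1)}$ as $d\to\infty$.
\end{conjecture}

\noindent
For the occupancy fraction, the constant term is still open.
By Theorem~\ref{thm:occ} and Remark~\ref{rem:occsharp}, the infimum of $d\,\occ_G(1)$ over triangle-free graphs of average degree at most $d$ lies between $W(d)-(2\log2-1)-o(1)$ and $W(d)+o(1)$.
It would be interesting to know whether the upper value is again the right one.

\end{document}
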